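\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Examp}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{The Cores of Extended Affine Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended affine Lie superalgebras form a common generalization of basic classical simple Lie superalgebras, affine Lie superalgebras and extended affine Lie algebras. Their root systems have been studied systematically, but the superalgebras themselves have been determined only in special cases. In this work, we determine the centerless cores with nonzero odd part of all irreducible extended affine Lie superalgebras having a Cartan subalgebra, over an algebraically closed field of characteristic zero. There is no restriction on the type, the rank or the nullity. The cores are special linear and unitary superalgebras over quantum tori, loop superalgebras of $D(2,1;\kappa)$, $F(4)$ and $G(3)$, and Hamiltonian superalgebras of tori with four odd variables. For a finitely generated root lattice, we obtain the super version of the multiloop realization theorem. The Hamiltonian superalgebras form an additional family of exceptions to it, with no counterpart among Lie algebras.
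\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An affine Kac--Moody algebra is built from a loop algebra by adjoining a central element and a derivation. For an extended affine Lie algebra \cite{AABGP}, the place of the loop algebra is taken by the centerless core, that is, the subalgebra generated by the nonisotropic root spaces, modulo its center. These cores were determined one type at a time in a long series of papers; see for instance \cite{BGK}, \cite{Yo} and \cite{AB}. The outcome is due to E.~Neher \cite{N} and to B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola \cite{ABFP2}: over an algebraically closed field of characteristic zero, a centerless core is either a multiloop algebra of a finite dimensional simple Lie algebra or a special linear Lie algebra over a quantum torus.

On the super side, the finite dimensional and the affine objects were classified by V.~Kac \cite{K} and J.~van de Leur \cite{vdL}. M.~Yousofzadeh introduced extended affine Lie superalgebras in \cite{Y2}, and in \cite{Y1} developed the theory of their root systems as a basis for a structure theory; see also \cite{GS}. The simple ones having a Cartan subalgebra are classified in \cite{Y3}, where a realization by multiloop superalgebras is put forward as the next goal. Recognition theorems for root graded Lie superalgebras of several types are proved in \cite{BE}, \cite{BEM} and \cite{Y4}, and examples of higher nullity are studied in \cite{Ya} and \cite{CGS}. As far as we know, neither a classification nor a realization theorem for the cores has been available.

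In this work, we prove both. Suppose that $\LL$ is an irreducible extended affine Lie superalgebra having a Cartan subalgebra, of any rank and nullity, and that its core is not a Lie algebra. Theorem \ref{main} says that the centerless core of $\LL$ is a special linear superalgebra over a quantum torus, a unitary superalgebra over a quantum torus with involution, a Hamiltonian superalgebra of a torus with four odd variables, or a loop superalgebra of $D(2,1;\kappa)$, $F(4)$ or $G(3)$. All of these occur. If the roots generate a finitely generated group, then the centerless core is a multiloop superalgebra unless it is special linear or Hamiltonian (Theorem \ref{multiloop}). The Hamiltonian superalgebras are neither multiloop nor special linear, so the literal super analogue of the theorem quoted above is false. Hamiltonian superalgebras are of course familiar objects; those of tori are considered in \cite{D}, and the formal ones with four odd variables occur in \cite{CK}. Their place in the present theory seems not to have been noticed.

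We treat all types at once, including the types $BC_1$ and $BC_2$, which are among the hardest for Lie algebras. One long real root equips the core with a Jordan algebra $J$, acting on a superspace $T$ with a triple product. This is a $J$-ternary algebra in the sense of Allison \cite{Al} and Hein \cite{He}; see \cite{GF} for the super case, and \cite{CE} for the standard example attached to a skew-hermitian form. Here $J$ is a Jordan torus, but we do not need the classification of Jordan tori \cite{Yo}. Instead, we show directly that there are three possibilities for its action on $T$, and that the triple product is determined by linear data as soon as this action is not commutative. One possibility gives the Hamiltonian superalgebras and another gives special linear ones. In the third, we pass to a central quotient, following the idea of \cite{ABFP1}, and apply Kac's classification locally.

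As in \cite{ABFP2}, our subject is the centerless core. We do not describe the central elements and derivations which may be adjoined to it, nor the isomorphisms among the members of the four families.

\section{Generic Properties}

The ground field $\F$ is algebraically closed of characteristic zero. Gradings are by abelian groups and are compatible with the parity. Degrees are written as superscripts, and a homogeneous element has both a degree and a parity. Multilinear identities in superspaces are written for even elements and are to be read with the sign rule; equivalently, they hold in the Grassmann envelope. An \emph{invariant form} is a nondegenerate even supersymmetric invariant bilinear form. It is \emph{graded} if it pairs only opposite degrees. We write $\la S\ra$ for the group generated by a set $S$.

A \emph{quantum torus} is a unital associative algebra, graded by a torsion free abelian group, whose homogeneous components have dimension at most one and whose nonzero homogeneous elements are invertible. Its support is a group. The coefficient $\tau$ of $1$ is a trace, and the form $\tau(ab)$ is nondegenerate. Since $\F^\times$ is divisible, a commutative quantum torus is the group algebra of its support.

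\begin{Def}
Suppose that $\LL$ is a Lie superalgebra with an invariant form and with a weight space decomposition $\LL=\bigoplus_{\alpha}\LL^\alpha$ relative to a subalgebra $\HH$ of $\LL_{\bar0}$ such that $\LL^0=\HH$. Let $R$ be the set of weights, called roots. Each $\alpha\in R$ is represented through the form by a unique $t_\alpha\in\HH$, and
\begin{equation}\label{t}
[x,y]=(x,y)t_\alpha\qquad(x\in\LL^\alpha,\ y\in\LL^{-\alpha}).
\end{equation}
Set $(\alpha,\beta):=(t_\alpha,t_\beta)$. We call $\LL$ an \emph{extended affine Lie superalgebra} if $\ad x$ is locally nilpotent whenever $x\in\LL^\alpha$ and $(\alpha,\alpha)\neq0$.

Set $\Lambda:=\la R\ra$, let $\Lambda^0$ be the radical of the form on $\Lambda$, and set $R^\times:=R\setminus\Lambda^0$. A root $\alpha\in R^\times$ is \emph{real} if $(\alpha,\alpha)\ne0$ and \emph{nonsingular} otherwise. A set of roots is \emph{connected} if it is not the disjoint union of two nonempty orthogonal subsets. We say $\LL$ is \emph{irreducible} if $R^\times$ is connected and contains a real root. The \emph{core} $\LL_c$ is the subalgebra generated by the $\LL^\alpha$ with $\alpha\in R^\times$, and the \emph{centerless core} is the quotient of $\LL_c$ by its center.
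\end{Def}

These are exactly the extended affine Lie superalgebras of \cite{Y2} whose toral subalgebra is self-centralizing, that is, a Cartan subalgebra. \emph{From now on, $\LL$ is irreducible, its core has nonzero odd part, and $\KK$ is its centerless core.} For a real root $\alpha$, set $h_\alpha:=2t_\alpha/(\alpha,\alpha)$ and $r_\alpha(\beta):=\beta-\beta(h_\alpha)\alpha$. We use the following known facts, numbered as in the arXiv versions.

\begin{itemize}
\item[(R1)] For a real root $\alpha$, suitable elements of $\LL^{\pm\alpha}$ generate a copy of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ acting locally finitely on $\LL$. We have $r_\alpha(R)=R$ and $\beta(h_\alpha)\in\Z$ for $\beta\in R$. If $\LL^\alpha$ has nonzero odd part, then $2\alpha\in R$. Nonsingular root spaces are odd \cite[Lem.~3.6, Pro.~3.8, Pro.~3.10]{Y2}.
\item[(R2)] The images in $\Lambda/\Lambda^0$ of the real roots form, with $0$, a locally finite root system. On the rational span of each irreducible component, the form is a multiple of a positive definite one. If $\alpha$ is real and $\beta$ is nonsingular, then $|\beta(h_\alpha)|\le2$. If $\Lambda$ is finitely generated, the image of $R$ in $\Lambda/\Lambda^0$ is finite \cite[Cor.~3.9]{Y2}, \cite[Rem.~1.6, Lem.~1.7, Pro.~1.11, Lem.~1.18]{Y1}.
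\end{itemize}

\begin{lem}\label{mult}
Set $m(\alpha):=\dim\LL^\alpha$. Then we have the following:

(i) If $\alpha$ is real, then $m(\alpha)=1$. If moreover $\beta(h_\alpha)>0$, then $\ad y$ is injective on $\LL^\beta$ for $0\ne y\in\LL^{-\alpha}$.

(ii) If $\beta,\gamma$ are nonsingular and $(\beta,\gamma)\neq0$, then $m(\beta)=m(\beta+\gamma)+m(\beta-\gamma)$, and each summand is at most $1$.

(iii) $\KK$ is a perfect centerless $\Lambda$-graded Lie superalgebra with a graded invariant form, and $\KK^\alpha=\LL^\alpha$ for $\alpha\in R^\times$. Its only graded ideals are $0$ and $\KK$.

(iv) There is a real root $\theta$ such that every $\beta\in R$ with $\beta(h_\theta)\geq2$ lies in $\theta+\Lambda^0$.
\end{lem}

\begin{proof}
(i) The element $y\in\LL^{-\alpha}$ given by (R1) acts injectively on the positive eigenspaces of $h_\alpha$. By \eqref{t}, it maps $\LL^\alpha$ into $\F t_\alpha$.

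(ii) The elements $\beta\pm\gamma$ are not self-orthogonal, so $m(\beta\pm\gamma)\le1$. Neither of $\delta=\beta\pm2\gamma$ is a root, as $2(\gamma,\delta)/(\delta,\delta)=\pm\frac12$. Take $x\in\LL^\gamma$ and $y\in\LL^{-\gamma}$ with $[x,y]=t_\gamma$. The odd operators $X:=\ad x$ and $Y:=\ad y$ preserve $\LL^{\beta-\gamma}\oplus\LL^\beta\oplus\LL^{\beta+\gamma}$ and satisfy $XY+YX=(\beta,\gamma)$ there. Hence $Y$ is injective on $\LL^{\beta+\gamma}$, and $YX^2=X^2Y=0$ on $\LL^{\beta-\gamma}$. So $X^2=0$ on this space, and $X$ makes it an exact complex.

(iii) The core is an ideal containing $t_\alpha$ for all $\alpha\in R^\times$, so it is perfect and its center has degrees in $\Lambda^0$. By invariance, its center is the radical of the restricted form. This gives the first assertion. If a graded ideal of $\KK$ meets $\KK^\alpha$ for some $\alpha\in R^\times$, then it contains the image of $t_\alpha$, hence all $\KK^\beta$ with $(\alpha,\beta)\ne0$, and so it is $\KK$ by connectedness. Otherwise it commutes with all these $\KK^\alpha$ and is zero.

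(iv) If there is an odd real root $\gamma$, take $\theta:=2\gamma$. Otherwise take any real root whose image has maximal length in its irreducible component. In both cases the image of $\theta$ has maximal length, so the assertion holds for real $\beta$. Suppose that $\beta$ is nonsingular and $\beta(h_\theta)\ge2$. In the first case $\beta(h_\gamma)\geq4$, contrary to (R2). In the second case $\beta(h_\theta)=2$, and $\beta-\theta$ is an odd root by (i). It is real, since $(\beta-\theta,\beta-\theta)=-(\theta,\theta)$. This is again a contradiction.
\end{proof}

Call an $\mathfrak{sl}_2$-triple $(e,f,h)$ in the even part of a Lie superalgebra $\GG$ \emph{short} if $\GG=\bigoplus_{i=-2}^2\GG_i$, where $\GG_i$ is the $i$-eigenspace of $\ad h$. In this case, set $T:=\GG_1$, and for $x,y,z\in T$ and $a\in\GG_2$, set
\[
x':=[f,x],\quad ax:=[a,x']=[[a,f],x],\quad \la x,y\ra:=[x,y],\quad (x,y,z):=[[x,y'],z].
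\]
Then $x\mapsto x'$ is a bijection onto $\GG_{-1}$ with inverse $\ad e$. The derivation $\ad[a,f]$ maps $x$ to $ax$ and $x'$ to $-(ax)'$. So it maps $b\in\GG_2$ to an element acting on $T$ as $a\circ b:=ab+ba$. This and the Jacobi identity give
\begin{align}
(x,y,z)-(z,y,x)&=\la x,z\ra y,\tag{J1}\\
(x,y,z)-(y,x,z)&=-\la x,y\ra z,\tag{J2}\\
a(x,y,z)&=(ax,y,z)-(x,ay,z)+(x,y,az).\tag{J3}
\end{align}
The automorphism $\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ maps $x$ to $-x'$ and $x'$ to $x$, whence $[[x,y'],z']=(y,x,z)'$. So the triple product of $T$ determines the Lie triple product of $P:=\GG_1\oplus\GG_{-1}$. The subspace $P\oplus[P,P]$ is an ideal of $\GG$. Its quotient by the annihilator of $P$ in $[P,P]$ is the standard embedding of $P$. It depends only on $T$ and its triple product, and we denote it by $\KK(T)$.

We now fix $\theta$ as in Lemma \ref{mult}(iv), and an $\mathfrak{sl}_2$-triple $(e,f,h)$ of $\KK$ with $e\in\KK^\theta$ and $f\in\KK^{-\theta}$. This is possible because, by (R1), all roots in $\theta+\Lambda^0$ are even. The triple is short. We normalize the form by $(e,f)=1$, set $T:=\KK_1$, and let $J\subseteq\End(T)$ be the space of operators defined by $\KK_2$. An element of $\KK^{\theta+\sigma}$ gives an even operator of degree $\sigma$. Let $\Gamma$ be the group generated by the support of $J$. For operators $a,b$, we write $[a,b]$ for $ab-ba$.

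\begin{Pro}\label{coord}
(i) The map $\KK_2\to J$ is bijective. The space $J$ contains $1$ and is closed under $\circ$. Each $J^\sigma$ has dimension at most one, and each nonzero homogeneous element of $J$ has an inverse in $J$.

(ii) Let $\tau:J\to\F$ be the coefficient of $1$ and set $\omega(x,y):=\tau\la x,y\ra$. Then $\omega$ is an even skew form which pairs $T^\beta$ nondegenerately with $T^{\theta-\beta}$, and
\begin{equation}\label{omega}
\omega(ax,y)=\omega(x,ay)=\tfrac12\tau(a\circ\la x,y\ra)\qquad(a\in J).
\end{equation}
This formula determines $\la x,y\ra$.

(iii) $T$ has nonzero odd part, and $\KK=\KK(T)$.
\end{Pro}

\begin{proof}
(i) The roots of $\KK_2$ are real, so the root spaces have dimension one. For $0\neq a\in\KK^{\theta+\sigma}$, there is $a^-\in\KK^{-\theta-\sigma}$ with $[a,a^-]=h$. Then $\ad a$ and $\ad a^-$ are mutually inverse maps between $\KK_{-1}$ and $\KK_1$. For $b:=-\frac12(\ad e)^2a^-$, we have $[b,f]=[e,a^-]$, and so $(bx)'=[a^-,x]$. Thus $b$ acts as the inverse of $a$.

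(ii) We have $\tau(a)=(a,f)$ and $\omega(x,y)=-(x,y')$, which gives the nondegeneracy. Invariance under $\ad[a,f]$ gives the first equality of \eqref{omega}. The second follows from $a\circ\la x,y\ra=\la ax,y\ra+\la x,ay\ra$. Finally, the form $\tau(a\circ b)$ on $J$ is nondegenerate by (i).

(iii) The $\KK_i$ with $i\neq0$ generate a nonzero graded ideal, hence $\KK$. Since $\KK_{\pm2}$ is even, $T$ is not. So the graded ideal $P\oplus[P,P]$ is $\KK$, and the annihilator of $P$ is central, hence zero.
\end{proof}

\begin{lem}\label{support}
(i) Suppose that $\dim T^\beta>1$ for some $\beta$. Then $T$ is odd, its support is the disjoint union of $\beta+\Gamma$ and $\theta-\beta+\Gamma$, and all its nonzero components have dimension two.

(ii) If $\Lambda$ is finitely generated, then the support of $T$ is a union of finitely many cosets of $\Gamma$.
\end{lem}

\begin{proof}
By Proposition \ref{coord}, the function $\dim T^\gamma$ is constant on the cosets of $\Gamma$ and invariant under $\gamma\mapsto\theta-\gamma$.

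(i) The roots $\beta$ and $\theta-\beta$ are nonsingular of multiplicity two. They are not orthogonal, so they lie in different cosets. Let $\gamma$ be in the support of $T$. As $(\gamma,\theta)\neq0$, we may assume $(\gamma,\beta)\ne0$, after replacing $\beta$ by $\theta-\beta$ if necessary. If $\gamma$ is nonsingular, Lemma \ref{mult}(ii) gives $\beta+\gamma\in R$, so $\gamma\in\theta-\beta+\Gamma$.

Suppose that $\gamma$ is real and set $k:=\beta(h_\gamma)\neq0$. The nonsingular root $\beta-k\gamma$ takes the value $1-k$ on $h_\theta$, so $k\in\{1,2\}$. If $k=2$, then $\beta-\gamma$ is real, and Lemma \ref{mult}(i) gives $m(\beta)=1$, a contradiction. If $k=1$, then Lemma \ref{mult}(ii), applied to $\beta$ and $\beta-\gamma$, shows that $\delta:=2\beta-\gamma$ is a root. Neither $\gamma$ nor $\delta$ is orthogonal to $\theta$, while $(\delta,\delta)=-(\gamma,\gamma)$. This contradicts (R2).

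(ii) By (i), we may assume that all components of $T$ have dimension at most one. The group $\Gamma$ has finite index in $\hat\Gamma:=\Lambda\cap\mathbb{Q}\Gamma$. By (R2), it suffices to show that for $\beta$ in the support of $T$, the set $S:=\{\sigma\in\Lambda^0\mid\beta+\sigma\in R\}$ meets finitely many cosets of $\hat\Gamma$. If $\beta$ is real and $\sigma\in S$, then $r_{\beta+\sigma}r_\beta(\theta)=\theta+\theta(h_\beta)\sigma$ is a root, so $\sigma\in\hat\Gamma$.

Suppose that $\beta$ is nonsingular and set $\eta:=2\beta-\theta$. Then $2(\beta,\eta)=(\eta,\eta)=-(\theta,\theta)$. For $\sigma,\rho\in S$, Lemma \ref{mult}(ii), applied to $\beta+\sigma$ and $\theta-\beta-\rho$, says that
\begin{equation}\label{one}
\text{exactly one of $\theta+\sigma-\rho$ and $\eta+\sigma+\rho$ is a root.}
\end{equation}
Let $\sigma_1,\sigma_2\in S\setminus\Gamma$ and $\nu:=\sigma_1-\sigma_2$. Then the $\eta+\sigma_i$ are real roots, and $r_{\eta+\sigma_1}r_{\eta+\sigma_2}$ maps $\beta$ to $\beta+\nu$. So $\nu,2\nu\in S$. Now \eqref{one} for $(\nu,\nu)$ gives $\eta+2\nu\notin R$, and \eqref{one} for $(2\nu,0)$ gives $2\nu\in\Gamma$. Thus $S$ meets at most two cosets of $\hat\Gamma$.
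\end{proof}

Let $Z$ be the set of elements of $J$ commuting with all of $J$. Then $ZJ\subseteq J$, and $Z$ is a commutative quantum torus. We denote its support by $\Gamma_0$.

\begin{lem}\label{rigid}
(i) The triple product is $Z$-trilinear. So $\KK$ is a graded Lie superalgebra over $Z$.

(ii) Suppose that $[a,b]$ is invertible for some $a,b\in J$, or that $T$ is generated under the action of $J$ by two odd elements. Then, for the given $J$ and $\la\cdot,\cdot\ra$, only one even trilinear product on $T$ satisfies {\rm(J1)--(J3)}.
\end{lem}

\begin{proof}
(i) Let $c\in Z$. For $a\in J$, we have
\[
\tau(a\circ\la cx,y\ra)=2\omega(acx,y)=\tau(a\circ c\la x,y\ra),
\]
so $\la\cdot,\cdot\ra$ is $Z$-bilinear. Interchanging $x$ and $y$ in (J3) and using (J2), we get $c(x,y,z)=-(cx,y,z)+(x,cy,z)+(x,y,cz)$. Comparing with (J3) gives $(cx,y,z)=(x,cy,z)$ and $c(x,y,z)=(x,y,cz)$. Now (J1) gives linearity in the first variable.

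(ii) By (J1) and (J2), the difference $\Delta$ of two such products is supersymmetric in its three variables. So (J3) holds for $\Delta$ with the minus sign in any of the three positions. This gives
\[
a\Delta(x,y,z)=\Delta(ax,y,z)=\Delta(x,ay,z)=\Delta(x,y,az)\qquad(a\in J).
\]
Hence $ab\Delta(x,y,z)=\Delta(ax,by,z)=ba\Delta(x,y,z)$, which settles the first case. In the second case, $\Delta$ is determined by its values on triples of generators. Each such triple has a repeated odd entry, so these values vanish.
\end{proof}

We write $*$ for the adjoint with respect to $\omega$. It fixes each element of $J$.

\begin{Pro}\label{three}
Suppose that $A$ is the associative algebra generated by $J$. Then one of the following holds:
\begin{itemize}
\item[(I)] $A$ is not commutative, and for all homogeneous $a,b\in J$, the element $[a,b]$ is central in $A$ and has square zero.
\item[(II)] $[a,b]$ is invertible for some $a,b\in J$, and $A=J\oplus uJ$ for a central element $u$ of degree zero with $u^2=1$ and $u^*=-u$.
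\item[(III)] Any two homogeneous elements of $J$ commute or anticommute.
\end{itemize}
\end{Pro}

\begin{proof}
Let $a,b,c\in J$ be homogeneous, $n:=[a,b]$ and $p:=a\circ b$. The following elements lie in $J$:
\begin{align*}
2aca&=a\circ(a\circ c)-a^2\circ c,& [n,c]&=a\circ(b\circ c)-b\circ(a\circ c),\\
n^2&=p^2-2ab^2a-2ba^2b,& 2ncn&=n^2\circ c-[n,[n,c]].
\end{align*}
Each of them is therefore zero or invertible. If $n$ is not invertible, then $nJn=0$, so $[n,c]^2=0$ and $[n,c]=0$. Thus
\begin{equation}\label{nil}
\text{if $[a,b]$ is not invertible, it is central and has square zero.}
\end{equation}
Assume that (III) fails, and fix $a,b$ with $n\neq0$ and $p\neq0$.

\smallskip
\noindent\underline{Case 1. $n$ is not invertible:} Let $c,d\in J$ be homogeneous. By \eqref{nil}, $n$ and $[a,b^2]=2nb$ are central, so $n[b,c]=0$. Hence $[b,c]$ is not invertible, and so $[b,J]$ is central. Commuting $d$ with $[b,c^2]=2c[b,c]$ and with $[b,a\circ c]=2a[b,c]-2cn$ gives
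\[
[d,c][b,c]=0,\qquad [d,c]\,n=[d,a][b,c].
\]
If $[d,c]$ were invertible, we would get $[b,c]=0$ and then $n=0$. So (I) holds.

\smallskip
\noindent\underline{Case 2. $n$ is invertible:} The element $u:=np^{-1}$ has degree zero. Since $np^{-1}n\in J$ has the same degree as $p$, the square $u^2$ is a nonzero scalar. For homogeneous $c\in J$, we have $ucu^*=-n(p^{-1}cp^{-1})n\in\F c$. Taking $c=1$ gives $u^*\in\F u^{-1}$, and therefore $ucu^{-1}=\pm c$. Moreover,
\begin{equation}\label{ab}
2ab=(1+u)p,\qquad 2ba=(1-u)p,
\end{equation}
so $1\pm u$ are invertible. If $ua=-au$, then $4aba=(1+u)(a\circ p)$. As $aba$ and $a\circ p$ lie in the same component of $J$, this makes $u$ a scalar, which is absurd. So $u$ commutes with $a$, and likewise with $b$, hence with $p$. It follows that $u^*=-u$. In particular $u$ is not a scalar, and so $J\cap uJ=0$.

By \eqref{ab}, we have $[a^{-1},p]\in\F^\times ub$ and $[b^{-1},p]\in\F^\times ua$, while $[a,b]=up$. Hence
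\begin{equation}\label{ud}
[ud,J]\subseteq J\qquad(d=a,b,p).
\end{equation}
Suppose that $uc=-cu$ for a nonzero homogeneous $c\in J$. Then $u(d\circ c)=[ud,c]$ lies in $J\cap uJ=0$ for these three $d$. So $c$ anticommutes with $a$, $b$ and $ab+ba$, which is impossible. Thus $u$ is central.

The space $C:=J\oplus uJ$ is closed under $\circ$. By \eqref{ud}, the subalgebra $N:=\{d\in A\mid dC+Cd\subseteq C\}$ contains $a,b,p$ and $u$. Since $pCp=C$, we have $pC=Cp=C$, so $n^{-1}\in N$. For $d\in N$ and $c_1,c_2\in C$,
\[
[d,c_1c_2]=(dc_1)\circ c_2-c_1\circ(c_2d)\in C.
\]
So the left and right actions of $N$ on $CC/C$ coincide, where $CC$ is the span of all products. Hence $n=[a,b]$ annihilates $CC/C$. As $n$ is invertible in $N$, we get $CC=C$, that is, $A=C$. Rescaling $u$ gives (II).
\end{proof}

\section{Constructions}

Suppose that $\GG$ is a Lie superalgebra graded by a torsion free abelian group, with a graded invariant form, and that $\GG^0$ is even and acts diagonalizably on $\GG$. As in \eqref{t}, each weight $\mu$ of $\GG^0$ is represented by an element $t_\mu\in\GG^0$, so the form transfers to the weights. We call $\GG$ \emph{admissible} if the nonzero weights form a connected set, some weight is not self-orthogonal, and the weights contain no infinite arithmetic progression. In this case, $\GG_c$ denotes the subalgebra generated by the weight spaces of nonzero weight, and $\GG_{cc}$ its quotient by its center. The first part of the next lemma is the usual affinization process; compare \cite{AABGP} and \cite{Y2}.

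\begin{lem}\label{aff}
Suppose that $\GG$ is admissible.

(i) $\GG_{cc}$ is the centerless core of an irreducible extended affine Lie superalgebra.

(ii) If $(e,f,h)$ is a short triple of $\GG$ with $h\in\GG^0$ and $\GG_1\neq0$, then $\GG_{cc}\cong\KK(\GG_1)$.
\end{lem}

\begin{proof}
(i) Let $Q$ be the grading group, $C:=\F\otimes_\Z Q$ and $D:=\Hom(Q,\F)$. On $\GG\oplus C\oplus D$, let $C$ be central and $D$ abelian. For $x\in\GG^\lambda$, $y\in\GG$ and $d\in D$, take $d(\lambda)x$ as the bracket of $d$ and $x$, and $[x,y]+(x,y)\otimes\lambda$ as the bracket of $x$ and $y$. Extend the form by the pairing of $C$ and $D$. We get a Lie superalgebra with an invariant form, in which $\GG^0\oplus C\oplus D$ is diagonalizable and self-centralizing. A root is a pair consisting of a weight and a degree, and the form of two roots is that of their weights. So admissibility gives local nilpotency and irreducibility. The core is a perfect central extension of $\GG_c$, and the assertion follows.

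(ii) The ideal $P\oplus[P,P]$ lies in $\GG_c$ and contains $t_\mu$ for some nonzero weight $\mu$. By connectedness it equals $\GG_c$. Since $h\in\GG_c$, its center is the annihilator of $P$ in $[P,P]$.
\end{proof}

\begin{Examp}[Special linear superalgebras]\label{exsl}
Suppose that $B$ is a quantum torus and $I$ is a set with a parity function, having at least three elements and elements of both parities. Let $\GG:=\mathfrak{gl}_I(B)$ consist of the $I\times I$ matrices over $B$ with finitely many nonzero entries. Give $bE_{ij}$ the degree $(\deg b,\ep_i-\ep_j)$, the $\ep_i$ being free generators, and use the form $\tau(\str xy)$. Then $\GG^0$ is spanned by the $E_{ii}$, the weights are the $\ep_i-\ep_j$, and $(\ep_i,\ep_j)=\pm\delta_{i,j}$. So $\GG$ is admissible. We set $\mathfrak{psl}_I(B):=\GG_{cc}$.
\end{Examp}

Let $(A,*)$ be a unital associative algebra with involution and $M$ a left $A$-supermodule. A \emph{skew-hermitian form} is an even bilinear map $\xi:M\times M\to A$ with $\xi(ax,y)=a\xi(x,y)$ and $\xi(y,x)=-\xi(x,y)^*$. We write $\mathfrak u(M)$ for the Lie superalgebra of $A$-linear operators which are skew with respect to $\xi$. It contains the operators
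\[
u_{x,y}:z\mapsto\xi(z,x)y+\xi(z,y)x,
\]
which satisfy $u_{ax,y}=u_{x,a^*y}$ and $[s,u_{x,y}]=u_{sx,y}+u_{x,sy}$ for $s\in\mathfrak u(M)$.

\begin{Examp}[Unitary superalgebras]\label{exu}
Suppose that $A$ is a quantum torus with a degree preserving involution. Let $M$ be an $A$-supermodule, graded by a torsion free group containing the support of $A$, with components of dimension at most one. Let $\xi$ be a nondegenerate skew-hermitian form with $\xi(M^\lambda,M^\mu)\subseteq A^{\lambda+\mu}$. The cosets of the support of $A$ decompose $M$ into free modules of rank one, which we call \emph{lines}. The form pairs each line with exactly one line, possibly itself. Assume that $M_{\bar1}\neq0$ and that some even line is not paired with itself.

Let $\GG$ consist of the elements of $\mathfrak u(M)$ which vanish on all but finitely many lines. These are the skew elements of a superalgebra $\mathfrak{gl}_I(A^{op})$, and the form $\tau(\str xy)$ remains nondegenerate on them, because taking adjoints preserves $\tau\circ\str$. An element of $\GG^0$ acts by a scalar on each line, and by opposite scalars on paired lines. This gives one coordinate $\ep_i$ on $\GG^0$ for each pair of distinct paired lines, and these coordinates are mutually orthogonal and not self-orthogonal. The nonzero weights are all $\pm\ep_i\pm\ep_j$ with $i\ne j$, and some of the $\pm\ep_i$ and $\pm2\ep_i$. The weight $2\ep_i$ occurs for each even pair, as the operators $u_{x,x}$ show. So $\GG$ is admissible. We call $\mathfrak{peu}(M):=\GG_{cc}$ the projective elementary unitary superalgebra; compare \cite{AB}.
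\end{Examp}

\begin{Examp}[Hamiltonian superalgebras]\label{exh}
Suppose that $\Gamma$ is any torsion free abelian group and $\phi:\Gamma\times\Gamma\to\F$ is a nonzero alternating biadditive map. Let $E$ be the Grassmann algebra on $p_1,p_2,q_1,q_2$, with the Poisson bracket given by $\{p_i,q_j\}=\delta_{i,j}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. Then $\F[\Gamma]\otimes E$ is a Poisson superalgebra under
\[
\{t^\lambda x,t^\mu y\}:=t^{\lambda+\mu}\big(\{x,y\}+\phi(\lambda,\mu)xy\big)\qquad(x,y\in E).
\]
The coefficient $\int$ of $t^0p_1q_1p_2q_2$ vanishes on all brackets. So $\int xy$ is an invariant form on $\GG:=(\ker\int)/\F1$. Grade $\GG$ by $\Gamma\oplus\Z\ep_1\oplus\Z\ep_2$, with $\deg p_i=-\deg q_i=\ep_i$. Then $\GG^0$ has the basis $p_1q_1,p_2q_2$ and acts diagonalizably. The nonzero weights are $\pm\ep_i$ and $\pm\ep_1\pm\ep_2$, with $(\ep_i,\ep_i)=0$ and $(\ep_1,\ep_2)=1$. So $\GG$ is admissible, of type $A(1,1)$ in the terminology of \cite{Y1}. We set $\mathfrak h(\Gamma,\phi):=\GG_{cc}$.

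Section 1 applies to $\mathfrak h(\Gamma,\phi)$ with $e=p_1p_2$, $f=q_2q_1$ and $h=p_1q_1+p_2q_2$. The space $\GG_1$ has the basis $t^\mu p_i$, $t^\mu hp_i$ $(\mu\in\Gamma,\ i=1,2)$. The element $t^\lambda p_1p_2$ of $\GG_2$ acts on it as $\{t^\lambda h,\cdot\}$, that is, by
\begin{equation}\label{hamact}
t^\mu p_i\mapsto t^{\lambda+\mu}(p_i+\phi(\lambda,\mu)hp_i),\qquad t^\mu hp_i\mapsto t^{\lambda+\mu}hp_i.
\end{equation}
\end{Examp}

By \cite{K}, a finite dimensional basic classical simple Lie superalgebra with nonzero odd part is $\mathfrak{psl}(V)$ (meaning $\mathfrak{sl}(V)$ modulo its center), $\mathfrak{osp}(V)$, or one of $D(2,1;\kappa)$, $F(4)$, $G(3)$. We call the last three \emph{exceptional}; they include $\mathfrak{osp}(4|2)$.

\begin{Examp}[Loop superalgebras]\label{exloop}
Suppose that $\pi:Q\to\bar Q$ is an epimorphism of abelian groups, with $Q$ torsion free. Let $\g$ be one of the superalgebras just listed, with a $\bar Q$-grading for which the invariant form is graded. Assume that $\g^0$ is even, acts diagonalizably, and has a weight which is not self-orthogonal. Set
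\[
\GG=L_\pi(\g):=\bigoplus_{\lambda\in Q}\g^{\pi(\lambda)}\otimes t^\lambda,\qquad (x\otimes t^\lambda,y\otimes t^\mu):=\delta_{\lambda,-\mu}(x,y).
\]
The weights span the dual of $\g^0$, on which the form is nondegenerate. So a partition of the nonzero weights into two orthogonal subsets would give two commuting nonzero ideals of $\g$. Hence $\GG$ is admissible, and $\GG_{cc}=\GG$ since $\g$ is simple. The fine gradings of the exceptional $\g$ are listed in \cite{DEM}.

If $Q$ is finitely generated, write $Q=Q_1\oplus Q_2$, where $\ker\pi$ has finite index in $Q_1$. Forgetting the $Q_2$-components of the degrees identifies $\GG$ with the loop superalgebra for $Q_1\to Q_1/\ker\pi$. For a suitable basis of $Q_1$, this is the \emph{multiloop superalgebra} defined by finitely many commuting automorphisms of $\g$ of finite order.
\end{Examp}

We next recall the standard example of a triple product; see \cite{CE}. Let $\xi$ be a skew-hermitian form on a supermodule $S$ over an algebra $(A,*)$. Extend it to the orthogonal sum
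\begin{equation}\label{M}
M:=(Av\oplus Aw)\perp S,\qquad \xi(v,v)=\xi(w,w)=0,\quad\xi(v,w)=\tfrac12,
\end{equation}
with $v,w$ even. The operators $e:w\mapsto v$ and $f:v\mapsto w$, zero on the other summands, generate a short triple of $\mathfrak u(M)$. The map $x\mapsto u_{v,x}$ identifies $S$ with $\mathfrak u(M)_1$, and $u_{v,x}'=u_{w,x}$. The space $\mathfrak u(M)_2$ consists of the operators $w\mapsto av$ with $a^*=a$, and such an operator acts on $S$ as $a$. From
\[
[u_{v,x},u_{v,y}]=u_{v,\xi(y,x)v},\qquad [u_{v,x},u_{w,y}]=-\tfrac12u_{x,y}+u_{w,\xi(y,x)v},
\]
we get $\la x,y\ra=\frac12(\xi(x,y)+\xi(x,y)^*)$ and
\begin{equation}\label{H}
(x,y,z)=-\tfrac12\big(\xi(x,y)z+\xi(z,x)y+\xi(z,y)x\big).
\end{equation}
In particular, these operations satisfy (J1)--(J3).

We now return to $\KK$, $T$ and $J$. By an \emph{envelope} we mean a graded algebra $A$ of even operators on $T$ which is stable under $*$, has $J$ as its set of symmetric elements, and is of one of the following kinds:
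\begin{itemize}
\item[(a)] a quantum torus;
\item[(b)] a direct sum of two quantum tori interchanged by $*$;
\item[(c)] $M_2(Z)$, with homogeneous matrix units and the symplectic involution.
\end{itemize}
In each case $\tau(a):=\frac12\tau(a+a^*)$ is a trace on $A$, the form $\tau(ab)$ is nondegenerate, and the components of $A$ are finite dimensional. So
\begin{equation}\label{xi}
\tau(a\,\xi(x,y))=\omega(ax,y)\qquad(a\in A,\ x,y\in T)
\end{equation}
defines a nondegenerate skew-hermitian form $\xi$ on $T$.

\begin{Pro}\label{recog}
Suppose that $A$ is an envelope.

(i) If $[a,b]$ is invertible for some $a,b\in J$, then the triple product of $T$ is given by \eqref{H}.

(ii) If the triple product of $T$ is given by \eqref{H}, then $\KK$ is as in Example \ref{exsl} in case {\rm(b)}, and as in Example \ref{exu} in cases {\rm(a)} and {\rm(c)}.
\end{Pro}

\begin{proof}
(i) By \eqref{omega} and \eqref{xi}, the element $\la x,y\ra$ is the symmetric part of $\xi(x,y)$. So Lemma \ref{rigid}(ii) applies.

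(ii) Form $M$ as in \eqref{M} with $S=T$. Give $v$, $w$ and $T^\beta$ the degrees $\theta/2$, $-\theta/2$ and $\beta-\theta/2$. Then $\xi$ preserves degrees, and the components of $M$ are finite dimensional. Let $\Gamma_1$ be the support of $A$ in cases (a) and (b), and that of $Z$ in case (c). Let $\GG$ consist of the elements of $\mathfrak u(M)$ which vanish in all degrees outside finitely many cosets of $\Gamma_1$. It contains $e$, $f$ and all $u_{v,x}$, so $\KK\cong\KK(\GG_1)$. By Lemma \ref{aff}(ii), it suffices to identify $\GG$ with the superalgebra of Example \ref{exsl} or \ref{exu} in such a way that $h$ is diagonal.

In case (b), write $A=B\oplus B^*$. Then $BM$ and $B^*M$ are totally isotropic and dual to each other. Choose a homogeneous $B$-basis $I$ of $BM$ consisting of eigenvectors of $h$. Restriction to $BM$ identifies $\GG$ with $\mathfrak{gl}_I(B^{op})$. The set $I$ has two even elements coming from $v,w$, and an odd one coming from $T$.

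In case (a), split $T$ according to the cosets of $\Gamma_1$, using the new degrees. If $2\lambda\notin\Gamma_1$, the parts belonging to $\pm\lambda+\Gamma_1$ are totally isotropic and dual, and we choose dual homogeneous bases. If $2\lambda\in\Gamma_1$, then on the component of degree $\lambda$, the form $\xi$ takes its values in the one dimensional space $A^{2\lambda}$. So it is a nondegenerate scalar form, symmetric in one parity and skew in the other. Hence it is an orthogonal sum of hyperbolic planes and at most one form of dimension one. Thus $M$ is an orthogonal sum of hyperbolic pairs of free modules of rank one, among them $(Av,Aw)$, and of self-paired free modules of rank one belonging to distinct cosets. Add $\ep_i$ and $-\ep_i$ to the degrees in the two members of the $i$-th pair, the $\ep_i$ being new free generators. Then $M$ is as in Example \ref{exu}.

In case (c), the restriction of $\xi$ to $E_{11}M$ takes its values in $ZE_{12}$. As $E_{12}^*=-E_{12}$, it is $\xi_1E_{12}$ for a nondegenerate supersymmetric $Z$-bilinear form $\xi_1$. Restriction identifies $\GG$ with the corresponding superalgebra of skew $Z$-linear operators on $E_{11}M$. Shift the degrees of $E_{11}M$ by $-\frac12\deg E_{12}$ and reverse its parity. This does not change $\GG$, and turns $\xi_1$ into a degree preserving skew-hermitian form over $(Z,\mathrm{id})$. Now argue as in case (a). Both parities occur in the new module. Its even part carries an alternating form, and so it is a sum of hyperbolic pairs.
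\end{proof}

\section{Structure Theorem}

\begin{The}\label{main}
Suppose that $\LL$ is an irreducible extended affine Lie superalgebra whose core has nonzero odd part. Then its centerless core $\KK$ is isomorphic to one of the following:

(i) a special linear superalgebra $\mathfrak{psl}_I(B)$ as in Example \ref{exsl};

(ii) a unitary superalgebra $\mathfrak{peu}(M)$ as in Example \ref{exu};

(iii) a Hamiltonian superalgebra $\mathfrak h(\Gamma,\phi)$ as in Example \ref{exh};

(iv) a loop superalgebra $L_\pi(\g)$ as in Example \ref{exloop}, where $\g$ is $D(2,1;\kappa)$, $F(4)$ or $G(3)$.

\noindent Conversely, each of these is the centerless core of such an $\LL$.
\end{The}

\begin{proof}
The converse is Lemma \ref{aff}(i), since each example has an odd element of nonzero weight. For the first assertion, we go through the possibilities of Proposition \ref{three}.

\medskip
\noindent\textbf{Claim 1.} \emph{In case {\rm(I)}, $\KK\cong\mathfrak h(\Gamma,\phi)$ for some $\phi$.}

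If $a,b\in J$ are homogeneous and do not commute, then $a^{-1}b^{-1}[a,b]$ is a nonzero nilpotent operator of degree zero. So some $T^\beta$ has dimension greater than one. By Lemma \ref{support}(i), $T=T_+\oplus T_-$, where the summands are odd, have supports $\beta+\Gamma$ and $\theta-\beta+\Gamma$, and have components of dimension two. They are $J$-stable, totally isotropic and dual to each other under $\omega$. So $J$ acts noncommutatively on each of them.

Since $[[J,J],J]=0$, the product $\frac12a\circ b$ on $J$ is associative. Hence $J$ has a homogeneous basis $(a_\lambda)_{\lambda\in\Gamma}$ with $a_\lambda\circ a_\mu=2a_{\lambda+\mu}$. Let $B$ be the algebra of operators on $T_+$ generated by $J$, and $N$ the ideal of $B$ generated by the commutators. It is generated by central elements of square zero, so it is nil. Its degree zero part $N^0$ therefore acts on each two dimensional component as an algebra of nilpotent matrices, whence $N^0N^0=0$. As $N^\lambda=a_\lambda N^0=N^0a_\lambda$, we get $N^2=0$. For a central commutator $n$ and $b,c\in B$, we now have $[nb,c]=n[b,c]=0$. So $N$ is central, and $N^0$ acts faithfully on $T^\beta$. Thus $N^0=\F\varepsilon$ with $\varepsilon\neq0$, and
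\[
a_\lambda a_\mu=a_{\lambda+\mu}+\tfrac12[a_\lambda,a_\mu]=(1+\phi(\lambda,\mu)\varepsilon)a_{\lambda+\mu}\quad\text{on }T_+
\]
for a nonzero skew function $\phi$. The group commutator of $a_\lambda$ and $a_\mu$ is the central element $1+2\phi(\lambda,\mu)\varepsilon$, so $\phi$ is biadditive.

Take $x\in T^\beta$ with $\varepsilon x\ne0$. The elements $a_\mu x$ and $\varepsilon a_\mu x$ form a basis of $T_+$. In particular, $T_+$ is generated by one element, and by symmetry so is $T_-$. Map $a_\mu x$ to $t^\mu p_1$ and $\varepsilon a_\mu x$ to $t^\mu hp_1$. This carries the action of $a_\lambda$ to \eqref{hamact}. By duality, the map extends uniquely to an isometry for the forms $\omega$ which takes $T_-$ onto the span of the $t^\mu p_2$ and $t^\mu hp_2$. By \eqref{omega}, this isometry identifies the two spaces $J$ and the two products $\la\cdot,\cdot\ra$. By Lemma \ref{rigid}(ii), it identifies the triple products. The claim follows from Proposition \ref{coord}(iii).

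\medskip
\noindent\textbf{Claim 2.} \emph{In case {\rm(II)}, $\KK$ is as in (i).}

Here $A=(1+u)J\oplus(1-u)J$ is an envelope of kind (b), and Proposition \ref{recog} applies.

\medskip
From now on, we assume (III). The square of a homogeneous element of $J$ then lies in $Z$, so $2\Gamma\subseteq\Gamma_0$. Identify $Z$ with $\F[\Gamma_0]$, let $\mathfrak m$ be its augmentation ideal, and let $\pi:\Lambda\to\Lambda/\Gamma_0$ be the projection. By Lemma \ref{rigid}(i), $\g:=\KK/\mathfrak m\KK$ is a $\Lambda/\Gamma_0$-graded Lie superalgebra, and
\begin{equation}\label{bij}
\text{the map $\KK^\lambda\to\g^{\pi(\lambda)}$ is bijective for each $\lambda\in\Lambda$.}
\end{equation}
So $\KK\cong\bigoplus_\lambda\g^{\pi(\lambda)}\otimes t^\lambda$. Since $\KK$ is perfect, the elements of $Z$ are self-adjoint on $\KK$. Hence the pairings of $\KK^\lambda$ with $\KK^{-\lambda}$ define a graded invariant form on $\g$. The image of our triple is a short triple of $\g$. We write $\bar T=\g_1$, $\bar J=\g_2$, $\bar\tau$ and $\bar\omega$ for the corresponding objects. The nonzero homogeneous elements of $\bar J$ act invertibly on $\bar T$, so $\bar J\subseteq\End(\bar T)$.

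\medskip
\noindent\textbf{Claim 3.} \emph{If $\dim\bar T<\infty$, then $\g$ is basic classical simple and $\KK\cong L_\pi(\g)$ is as in Example \ref{exloop}. This holds whenever $\Lambda$ is finitely generated.}

The last assertion follows from Lemma \ref{support} and $2\Gamma\subseteq\Gamma_0$.

The maps $b\mapsto aba$, for nonzero homogeneous $a\in J$, act diagonally on a homogeneous basis of $\bar J$, with eigenvalues $\pm\bar a^2\in\F^\times$. Suppose that nonzero homogeneous $b,c\in J$ give the same sign for every $a$. Then they commute and $bc\in Z$, so their images in $\bar J$ are proportional. Hence the common eigenspaces have dimension one. So a nonzero subspace of $\bar J$ which is stable under all the maps $b\mapsto a\circ b$ contains an invertible homogeneous element, and therefore contains $1$.

Let $N$ be an ideal of $\g$ or of $\g_{\bar0}$ with $e\notin N$. By the above, $N\cap\g_2=0$. Since $\bar\omega$ is even and nondegenerate, $N\cap\g_1=0$ as well. So $N$ lies in the zero eigenspace of $\ad h$ and commutes with $e$. If $N$ is an ideal of $\g$, then it commutes with $\g_{\pm1}$, so it is orthogonal to $[\g,\g]=\g$ and is zero. An ideal of $\g$ containing $e$ contains $\g_{\pm1}$ and equals $\g$. Thus $\g$ is a finite dimensional simple Lie superalgebra, and $e$ commutes with the radical of $\g_{\bar0}$.

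By Kac's classification \cite{K}, $\g$ is classical or is one of $W(n)$ $(n\geq3)$, $S(n)$, $\tilde S(n)$ $(n\ge4)$, $H(n)$ $(n\geq5)$. In the latter cases, a Levi subalgebra of the even part is simple and acts nontrivially on the radical. As $e$ lies in a Levi subalgebra, these cases cannot occur. So $\g$ is classical and has an invariant form, that is, it is basic classical. Finally, $\g^0$ is the image of $\HH\cap\LL_c$, and the weight of $e$ is not self-orthogonal.

\medskip
\noindent\textbf{Claim 4.} \emph{Suppose that $\dim\bar T<\infty$ and $\g$ is not exceptional. Then there is a $*$-stable algebra $\bar A$ of even operators on $\bar T$ whose symmetric elements form $\bar J$, and a skew-hermitian form $\bar\xi:\bar T\times\bar T\to\bar A$ satisfying \eqref{H} and \eqref{xi}. If $J=Z$, then $\bar A$ is $\F$, $\F\oplus\F$ or $M_2(\F)$, and it can be chosen graded.}

We have $\g=\mathfrak{psl}(V)$ or $\mathfrak{osp}(V)$, and the triple lifts to $\mathfrak{gl}(V)$. Since $\g_1\neq0$, the eigenvalues of $h$ on $V$ include both $0$ and $\pm1$. Since the triple is short, there are no others. So $V=(\F^2\otimes W)\oplus U$, where the triple acts only on $\F^2$. As $\g_2$ is even, $W$ has a single parity. Reversing the parity of $V$ if necessary, we assume $W$ is even.

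In the orthosymplectic case, the form on $\F^2\otimes W$ is the product of the skew form on $\F^2$ and a symmetric or skew form on $W$. Take $\bar A:=\End(W)$ with the adjoint involution, and $M:=W\otimes V$. In the linear case, take $\bar A:=\End(W)\oplus\End(W^*)$ with the exchange involution, and $M:=(W\otimes V^*)\oplus(W^*\otimes V)$. In both cases, contraction of the second factors gives a skew-hermitian form $\bar\xi$ on $M$, and $\mathfrak u(M)$ is $\mathfrak{osp}(V)$ or $\mathfrak{gl}(V)$ respectively. After rescaling $\bar\xi$, the decomposition of $V$ puts $M$ and the triple in the form \eqref{M}. So \eqref{H} holds, and $\bar J$ is the set of symmetric elements of $\bar A$. The form of $\g$ is a multiple of the supertrace form, so $\bar\tau$ is the normalized trace. This gives \eqref{xi}.

Suppose that $J=Z$, that is, $\bar J=\F$. Then $\bar A$ is $\F$, $\F\oplus\F$, or $M_2(\F)$ with the symplectic involution. The centralizer $\mathfrak d$ of the triple is a graded subalgebra of $\g$.

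If $\bar A=M_2(\F)$, then $\mathfrak d=\mathfrak{sl}(W)\oplus\mathfrak{osp}(m|2n)$, where $\g=\mathfrak{osp}(m+4|2n)$ and $n\geq1$. As $\g$ is not exceptional, the second summand is simple and not isomorphic to $\mathfrak{sl}_2$. So $\mathfrak{sl}(W)$ is invariant under the automorphisms of $\mathfrak d$ given by the characters of $\Lambda/\Gamma_0$. Hence it is graded, and so is $\bar A=\F\oplus\mathfrak{sl}(W)$.

If $\bar A=\F\oplus\F$, then $\bar T=U\oplus U^*$. The image of $\mathfrak d$ in $\End(U)$ is $\mathfrak{gl}(U)$, unless $\dim V=(n|n)$, in which case it is $\mathfrak{sl}(n-2|n)$. The algebra $C$ of even operators on $\bar T$ commuting with $\mathfrak d$ is graded. If $\g\neq\mathfrak{psl}(2|2)$, then $U$ and $U^*$ are nonisomorphic simple modules, and $\bar A=C$. If $\g=\mathfrak{psl}(2|2)$, then $C=M_2(\F)$, and the group $SL_2(\F)\subseteq C$ is induced by the well known automorphisms of $\g$ fixing $\g_{\bar0}$ pointwise. So we may replace $\bar A$ by its conjugate $\F+\F s$, for any traceless $s\in C$ which is not nilpotent. The graded Lie algebra $[C,C]\cong\mathfrak{sl}_2$ contains a homogeneous $s$ of this kind. Indeed, if a homogeneous $x\ne0$ is nilpotent, take a homogeneous $y$ with $\operatorname{tr}(xy)\neq0$ and set $s:=[x,y]$. This proves the claim.

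\medskip
If $\g$ is exceptional, then $\KK$ is as in (iv). Assume from now on that it is not. To include the case $\dim\bar T=\infty$, consider the finite connected subsets $X$ of $R^\times$ containing $\theta$ and an odd root of $T$. They form a directed family covering $R^\times$. The subalgebra $\LL_X:=\bigoplus_{\alpha\in\la X\ra}\LL^\alpha$ is an extended affine Lie superalgebra. It is irreducible, since each of its nonisotropic roots is nonorthogonal to an element of $X$. We use the same $\theta$ for $\LL_X$ and mark the resulting objects with the subscript $X$. Then $T_X$ and $J_X$ are the parts of $T$ and $J$ with degrees in $\la X\ra$, and (III) holds for $\LL_X$.

If $\sigma\notin\Gamma_0$, then $J^\sigma$ is zero or fails to commute with some homogeneous element of $J$. So $\sigma$ lies outside the support of $Z_X$ for all large $X$. Therefore, if $\dim\bar T=\infty$, the finite dimensions $\dim\bar T_X$ tend to infinity, and Claim 4 applies to $\LL_X$ for all large $X$. Below, $X$ runs through these large sets. If $\dim\bar T<\infty$, we use $\LL$ itself in place of the $\LL_X$.

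\medskip
\noindent\textbf{Claim 5.} \emph{If $J\neq Z$, then $\KK$ is as in (i) or (ii).}

There are nonzero anticommuting homogeneous elements of $J$, and their commutator is invertible. By Proposition \ref{recog}, it suffices to show that the algebra $A$ generated by $J$ is an envelope. It is spanned by monomials $g$ in nonzero homogeneous elements of $J$. Each monomial is invertible in $A$, satisfies $g^*=\pm g$, and commutes or anticommutes with each homogeneous element of $J$.

Let $g$ be a symmetric monomial of degree $\sigma$, and take $X$ such that its factors lie in $J_X$. By Claim 4, the operator induced by $g$ on $\bar T_X$ lies in $\bar J_X$. By \eqref{bij}, $g$ agrees on $T_X$ with an element of $J^\sigma$. This element does not depend on $X$, because the nonzero elements of $J^\sigma$ are invertible. So $g\in J$, and $J$ is the set of symmetric elements of $A$.

If all monomials of degree zero are symmetric, then $A^0=\F$, and $A$ is a quantum torus. Otherwise there is a skew monomial $u$ of degree zero. Its square lies in $J^0=\F$, so we may assume $u^2=1$. If $u$ anticommuted with a nonzero homogeneous $a\in J$, then $ua$ would be symmetric, hence a multiple of $a$, which is impossible. So $u$ is central, the skew elements form $uJ$, and $A=(1+u)J\oplus(1-u)J$ is of kind (b).

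\medskip
\noindent\textbf{Claim 6.} \emph{If $J=Z$, then the conclusion of Claim 4 holds also when $\dim\bar T=\infty$.}

Here $Z_X=J_X$, and we identify it with a group algebra by restricting the identification chosen for $Z$. Then $\bar T$ is the direct union of the graded nondegenerate subsystems $\bar T_X$. Choose a graded $\bar A_X$ and a form $\bar\xi_X$ as in Claim 4. Each $\bar A_X$ has dimension at most $4$ and no nonzero proper $*$-stable ideal. Let $X\subseteq Y$ with $\dim\bar T_X>160$. For homogeneous $x,y\in\bar T_X$, formula \eqref{H} shows that
\begin{equation}\label{agree}
\bar\xi_X(x,y)z=\bar\xi_Y(x,y)z
\end{equation}
whenever $z\in\bar T_X$ is orthogonal to $x$ and $y$ for both forms. These $z$ form a subspace of codimension at most $16$.

Choose homogeneous pairs $(x_i,y_i)$ such that the $\bar\xi_X(x_i,y_i)$ form a basis of $\bar A_X$. Define a linear map $\psi:\bar A_X\to\bar A_Y$ by sending them to the $\bar\xi_Y(x_i,y_i)$. By \eqref{agree}, the element $b:=\bar\xi_Y(x,y)-\psi(\bar\xi_X(x,y))$ annihilates a subspace of $\bar T_X$ of codimension at most $80$. This subspace is too large to be totally isotropic, so it contains $z_1,z_2$ with $\bar\omega(z_1,z_2)\neq0$. Since $\bar J=\F$, we have
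\[
2\bar\omega(z_1,z_2)\,b=b\big(\bar\xi_Y(z_1,z_2)-\bar\xi_Y(z_2,z_1)\big)=\bar\xi_Y(bz_1,z_2)-\bar\xi_Y(bz_2,z_1)=0.
\]
Hence $\bar\xi_Y=\psi\circ\bar\xi_X$ on $\bar T_X$.

Now fix a homogeneous $z\in\bar T_X$. Its orthogonal for $\bar\xi_X$ is an $\bar A_X$-submodule $N$ of codimension at most $4$. The values of $\bar\xi_X$ on $N$ span a nonzero $*$-stable ideal, hence all of $\bar A_X$. Also, \eqref{agree} holds for all $x,y\in N$. So $\psi(a)z=az$ for all $a\in\bar A_X$; that is, $\psi(a)$ extends $a$. In particular, $\dim\bar A_X\le\dim\bar A_Y\le4$. So for large $X$, the map $\psi$ is bijective, and its inverse is restriction to $\bar T_X$. Therefore the $\bar A_X$ and $\bar\xi_X$ are the restrictions of a graded algebra $\bar A$ of operators on $\bar T$ and of a form $\bar\xi$, as required.

\medskip
\noindent\textbf{Claim 7.} \emph{If $J=Z$, then $\KK$ is as in (i) or (ii).}

Take a graded $\bar A$ as in Claim 4 or Claim 6. The algebra $A:=\bigoplus_\lambda\bar A^{\pi(\lambda)}\otimes t^\lambda$ acts faithfully on $T=\bigoplus_\lambda\bar T^{\pi(\lambda)}\otimes t^\lambda$. It is $*$-stable, and its symmetric elements form $Z$. The form $\bar\tau(ab)$ on $\bar A$ is graded and nondegenerate. If $\bar A^0=\F$, it follows that the nonzero homogeneous elements of $\bar A$ are invertible, and $A$ is a quantum torus. Otherwise, the skew part of $\bar A^0$ is nonzero and nondegenerate. As skew elements have scalar squares, it contains an element $s$ with $s^2=1$. The idempotents $\frac12(1\pm s)$ have degree zero and are interchanged by $*$. The corresponding Peirce decomposition shows that $A$ is of kind (b) or (c). So $A$ is an envelope. The form defined by \eqref{xi} reduces to $\bar\xi$ modulo $\mathfrak m$, and so \eqref{H} holds in $T$ by \eqref{bij}. Proposition \ref{recog}(ii) now proves the claim, and with it the theorem.
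\end{proof}

We conclude with the super version of the realization theorem of \cite{N} and \cite{ABFP2}.

\begin{The}\label{multiloop}
Suppose that $\LL$ is as in Theorem \ref{main} and that $\la R\ra$ is finitely generated. Then its centerless core is isomorphic to one of the following:

(i) a multiloop superalgebra of a finite dimensional basic classical simple Lie superalgebra;

(ii) $\mathfrak{psl}_I(B)$, where $I$ is finite and the support of $B$ is finitely generated;

(iii) $\mathfrak h(\Z^n,\phi)$, where $n\geq2$.

\noindent No superalgebra in (iii) is isomorphic to one in (i) or (ii), even as an ungraded Lie superalgebra.
\end{The}

\begin{proof}
In case (I) of Proposition \ref{three}, Claim 1 gives (iii). In case (II), Claim 2 gives (ii), and $I$ is finite by Lemma \ref{support}. In case (III), Claim 3 and Example \ref{exloop} give (i).

For the last assertion, call $x$ a \emph{sandwich} if it is even and $(\ad x)^2=0$. In Example \ref{exh}, take $\lambda,\mu$ with $\phi(\lambda,\mu)\neq0$. Then
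\[
\{t^{\lambda-\mu}p_1p_2q_2,t^\mu q_1\}-\{t^\lambda p_1p_2q_2,q_1\}=\phi(\lambda,\mu)\,x,\qquad x:=t^\lambda p_1q_1p_2q_2.
\]
So $x\in\GG_c$, and $x$ is not central as $\{x,p_1\}\neq0$. The image of $\ad x$ has degree at least three in the odd variables, and $\ad x$ annihilates all such elements. So $\mathfrak h(\Z^n,\phi)$ has a nonzero sandwich.

A basic classical simple $\g$ has no nonzero sandwich. Indeed, a sandwich is nilpotent, so it lies in the semisimple part of $\g_{\bar0}$, and the Jacobson--Morozov theorem applies. The evaluation maps of a multiloop superalgebra onto $\g$ separate points, so it has no nonzero sandwich either.

Finally, suppose that $\mathfrak{psl}_I(B)$ has a nonzero sandwich. Its leading component $x$, for a total order on the grading group, is again a sandwich. A nonzero even homogeneous off-diagonal element belongs to an $\mathfrak{sl}_2$-triple, so $x$ is represented by a matrix $b\sum_ic_iE_{ii}$, with $b$ homogeneous and $c_i\in\F$. Let $d\in B$ be homogeneous, with $db=q\,bd$, and let $i\ne j$. Then
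\[
(\ad x)^k(dE_{ij})=(c_i-qc_j)^k\,b^kd\,E_{ij}.
\]
So $x$ commutes with all the generators $dE_{ij}$, and $x=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} B.~Allison, \emph{A construction of Lie algebras from $J$-ternary algebras}, Amer. J. Math. 98 (1976), 285--294.

\bibitem{AABGP} B.~Allison, S.~Azam, S.~Berman, Y.~Gao and A.~Pianzola, \emph{Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. 126 (1997).

\bibitem{AB} B.~Allison and G.~Benkart, \emph{Unitary Lie algebras and Lie tori of type $BC_r$, $r\geq3$}, arXiv:0811.3263.

\bibitem{ABFP1} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola, \emph{Realization of graded-simple algebras as loop algebras}, Forum Math. 20 (2008), 395--432.

\bibitem{ABFP2} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola, \emph{Multiloop realization of extended affine Lie algebras and Lie tori}, Trans. Amer. Math. Soc. 361 (2009), 4807--4842.

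\bibitem{BE} G.~Benkart and A.~Elduque, \emph{Lie superalgebras graded by the root system $A(m,n)$}, J. Lie Theory 13 (2003), 387--400.

\bibitem{BEM} G.~Benkart, A.~Elduque and C.~Mart\'inez, \emph{$A(n,n)$-graded Lie superalgebras}, arXiv:math/0309395.

\bibitem{BGK} S.~Berman, Y.~Gao and Y.~Krylyuk, \emph{Quantum tori and the structure of elliptic quasi-simple Lie algebras}, J. Funct. Anal. 135 (1996), 339--389.

\bibitem{CK} N.~Cantarini and V.~Kac, \emph{Classification of linearly compact simple algebraic $N=6$ $3$-algebras}, Transform. Groups 16 (2011), 649--671.

\bibitem{CGS} H.~Chen, Y.~Gao and S.~Shang, \emph{$B(0,N)$-graded Lie superalgebras coordinatized by quantum tori}, arXiv:math/0602402.

\bibitem{CE} I.~Cunha and A.~Elduque, \emph{$J$-ternary algebras, structurable algebras, and Lie superalgebras}, arXiv:2506.18486.

\bibitem{D} S.~DeHority, \emph{Elliptic surfaces and toroidal superalgebras}, arXiv:2311.00349.

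\bibitem{DEM} C.~Draper, A.~Elduque and C.~Mart\'in Gonz\'alez, \emph{Fine gradings on exceptional simple Lie superalgebras}, Internat. J. Math. 22 (2011), 1823--1855.

\bibitem{GS} M.~Gorelik and A.~Shaviv, \emph{Generalized reflection root systems}, J. Algebra 491 (2017), 490--516.

\bibitem{GF} G.~Gutierrez and M.~Farinati, \emph{The Tits construction for short $\mathfrak{sl}_2$-super-structures}, arXiv:2411.17031.

\bibitem{He} W.~Hein, \emph{A construction of Lie algebras by triple systems}, Trans. Amer. Math. Soc. 205 (1975), 79--95.

\bibitem{K} V.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{vdL} J.~van de Leur, \emph{A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra 17 (1989), 1815--1841.

\bibitem{N} E.~Neher, \emph{Lie tori}, C. R. Math. Acad. Sci. Soc. R. Can. 26 (2004), 84--89.

\bibitem{Ya} H.~Yamane, \emph{A finite number of defining relations and a UCE theorem of the elliptic Lie algebras and superalgebras with rank $\geq2$}, arXiv:math/0408362.

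\bibitem{Yo} Y.~Yoshii, \emph{Coordinate algebras of extended affine Lie algebras of type $A_1$}, J. Algebra 234 (2000), 128--168.

\bibitem{Y1} M.~Yousofzadeh, \emph{Extended affine root supersystems}, arXiv:1502.03607.

\bibitem{Y2} M.~Yousofzadeh, \emph{Extended affine Lie superalgebras}, arXiv:1309.3766.

\bibitem{Y3} M.~Yousofzadeh, \emph{Locally finite basic classical simple Lie superalgebras}, arXiv:1502.04586.

\bibitem{Y4} M.~Yousofzadeh, \emph{Root graded Lie superalgebras}, arXiv:1507.08060.

\end{thebibliography}

\end{document}
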